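\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algpseudocode,algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}

\begin{document}
\title{Submodular Function Minimization Under \\ Congruency Constraints with an Arbitrary Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a submodular function on $n$ elements can be minimized
exactly over the sets whose cardinality has a prescribed residue modulo
$m$ in deterministic time $n^{O(\log n)}$, for every fixed $m$. The
same holds for weights in any fixed finite abelian group. N\"agele,
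Sudakov and Zenklusen [2018] gave a polynomial algorithm when $m$ is a
prime power and left the other moduli open. To our knowledge, no
quasi-polynomial algorithm was known even for $m=6$ and the cut function
of a graph. For symmetric functions and residue zero, we obtain
polynomial time for every fixed modulus.

The algorithm is the enumeration procedure of N\"agele, Sudakov and
Zenklusen, whose original analysis cannot be extended beyond prime
powers. We analyze it by alternately contracting elements and turning
elements into loops, operations similar to those Goemans and Soto [2010] use to minimize a
symmetric submodular function over a hereditary family.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\geq 2$ elements. A function $f:2^V\to\R$ is
\emph{submodular} if
\begin{equation}\label{eqn-sub}
f(X\cup Y)+f(X\cap Y)\leq f(X)+f(Y)\quad\text{for all }X,Y\subseteq V,
\end{equation}
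and it is \emph{symmetric} if $f(X)=f(V\setminus X)$ for all $X$. We
access $f$ through a value oracle, and running times include the oracle
calls. Let $\Gamma$ be an abelian group of finite order $m\geq 2$, and
let $\sigma$ be the number of its subgroups. For $\Gamma=\Z_m$ this is
the number of divisors of $m$. Given \emph{weights}
$\gamma:V\to\Gamma$, we write $\gamma(X)=\sum_{v\in X}\gamma(v)$, and we
call $X$ \emph{zero-sum} if $\gamma(X)=0$.

Without constraints, a submodular function can be minimized in strongly
polynomial time~\cite{GLS}. Most natural constraints destroy this
property, and parity constraints are the classical exception. Our subject
is the following generalization of them.

\paragraph{Congruency Minimization Problem:} Given a submodular function
$f$ on $V$, weights $\gamma:V\to\Gamma$ and an element $r\in\Gamma$,
find a set $S\subseteq V$ of minimum $f$-value among those with
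$\gamma(S)=r$.\\

Its special cases include the following.
\begin{itemize}
\item \textbf{Cardinality residues:} With $\Gamma=\Z_m$ and unit
weights, the constraint reads $|S|\equiv r\pmod m$.
\item \textbf{Several congruences:} A fixed number of constraints
$|S\cap T_i|\equiv r_i\pmod{m_i}$ is a single constraint in the product
of the groups $\Z_{m_i}$.
\item \textbf{Congruency-constrained cuts:} Here $f$ is the cut function
of a weighted graph, directed graph or hypergraph. For graphs and $m=2$
this contains the minimum odd cut problem~\cite{PR}.
\end{itemize}

The case $m=2$ was solved by Gr\"otschel, Lov\'asz and
Schrijver~\cite{GLS} and by Goemans and Ramakrishnan~\cite{GR}. It is an
ingredient of the polynomial algorithm for bimodular integer
programs~\cite{AWZ}, which is one reason for the interest in larger
moduli. N\"agele, Sudakov and Zenklusen~\cite{NSZ} solve the problem
over $\Z_m$ in time $n^{2m+O(1)}$ when $m$ is a prime power, and they
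ask what happens for other values of $m$. Their proof rests on the
nonexistence of certain intersection-closed set systems. Gopi showed that
these systems do exist as soon as $m$ has two distinct prime factors (see
\cite{NSZ,BGG}), so that proof cannot be extended. Even for undirected
cuts, the best result we know for an arbitrary fixed modulus and residue
is the randomized approximation scheme of N\"agele and
Zenklusen~\cite{NZ}. We give an exact algorithm for all moduli and all
submodular functions.

\begin{thm}\label{thm-main}
The congruency minimization problem can be solved deterministically in
time $n^{O(m^2\sigma^2\log n)}$. Within the same bound one can list all
its minimal optimal solutions.
\end{thm}

An optimal solution is called \emph{minimal} if none of its proper
subsets is an optimal solution. The bound does not depend on the values
of $f$. For a fixed group, it excludes an exponential lower bound in the
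oracle model. It also shows that the problem is not NP-hard for any class
of functions that can be evaluated in polynomial time, unless all of NP
has quasi-polynomial algorithms. We do not obtain polynomial time in
general, and that part of the question of~\cite{NSZ} remains open.

We do obtain polynomial time for the natural generalization of the
minimum even cut problem. A set is \emph{nontrivial} if it differs from
$\emptyset$ and $V$.

\begin{thm}\label{thm-sym}
If $f$ is symmetric and submodular, then a nontrivial zero-sum set of
minimum $f$-value can be found deterministically in time $n^{O(m!)}$.
Within the same bound one can list all the minimal such sets.
\end{thm}

Our approach resembles the work of Goemans and Soto~\cite{GS} on
\emph{hereditary} families, that is, families closed under taking
subsets. They shrink an instance by two operations. Elements that the
sets of interest do not separate are contracted, and elements that these
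sets may not contain are absorbed into a single \emph{loop}. We apply
two similar operations to the sets that could be removed from, or added
to, an optimal solution to lower its value. In~\cite{GS}, progress is
guaranteed by Queyranne's pendant pairs~\cite{Que}, which require
symmetry. Here it is guaranteed by the congruency constraint. We show
that after declaring a constant number of new loops, there is a subgroup
$H$ such that every surviving element of weight outside $H$ has been
contracted with another one. This can only happen $O(\log n)$ times.
The proof of Theorem~\ref{thm-sym} uses
the inequality by which Goemans and Soto~\cite{GS} show that minimal solutions
are disjoint.

\paragraph{Other related work.}
The minimum even cut problem in graphs was solved by Barahona and
Conforti~\cite{BC}, and~\cite{NZ} contains an exact randomized algorithm
for zero-sum cuts in graphs with any fixed modulus. Theorem~\ref{thm-sym}
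extends these results to all symmetric submodular functions. Some
dependence on $m$ in the exponent is unavoidable. Indeed, for $m>n$ a
congruence can fix the cardinality of the solution, and then polynomially
many queries do not even give a good approximation~\cite{SF}.
Mizutani~\cite{Miz} has recently found other constraints under which
submodular minimization is polynomial, such as the complements of
intersecting and crossing families. The feasibility version of our
problem over a lattice of sets is polynomial for every fixed
group~\cite{BGG,NNSZ}, and the first step in the proof of
Lemma~\ref{lem-few} is the zero-sum argument behind that fact.

\section{Certificates, loops and the enumeration algorithm}

We begin with the algorithm of N\"agele, Sudakov and
Zenklusen~\cite{NSZ}. For disjoint sets $A,B\subseteq V$, the minimizers
of $f$ among the sets $X$ with $A\subseteq X\subseteq V\setminus B$ are
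closed under intersection, by~\eqref{eqn-sub}. Hence there is a smallest
one, which we denote by $X_{A,B}$. It can be computed with $O(n)$
unconstrained minimizations. Algorithm~\ref{algo} tries all small pairs
$(A,B)$, and so it runs in time $n^{O(d)}$ for $d\geq 1$.

\begin{algorithm}[ht]
\caption{Enumerate $(V,f,d)$}
\label{algo}
\begin{algorithmic}[1]
\Require{A submodular function $f$ on $V$, a test for feasibility, and a depth $d$.}
\Ensure{A family of feasible sets.}
\State{Let $\C=\emptyset$.}
\For{all disjoint $A,B\subseteq V$ with $|A|,|B|\leq d$}
  \State{Compute $X_{A,B}$, and add it to $\C$ if it is feasible.}
\EndFor
\State{Return the inclusionwise minimal sets among those of minimum $f$-value in $\C$.}
\end{algorithmic}
\end{algorithm}

We say that a pair $(A,B)$ with $A\subseteq S\subseteq V\setminus B$ is
a \emph{certificate} for $S$ if
\begin{align}
f(X)&>f(S)\quad\text{whenever }A\subseteq X\subsetneq S,\label{eqn-lower}\\
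f(X)&\geq f(S)\quad\text{whenever }S\subseteq X\subseteq V\setminus B.\label{eqn-upper}
\end{align}

\begin{lem}\label{lem-cert}
If every minimal optimal solution has a certificate $(A,B)$ with
$|A|,|B|\leq d$, then Algorithm~\ref{algo} returns exactly the minimal
optimal solutions.
\end{lem}

\begin{proof}
Let $(A,B)$ be a certificate for $S$ and let
$A\subseteq X\subseteq V\setminus B$. By~\eqref{eqn-sub}
and~\eqref{eqn-upper}, $f(X)\geq f(X\cap S)+f(X\cup S)-f(S)\geq f(X\cap S)$.
By~\eqref{eqn-lower}, $f(X\cap S)\geq f(S)$, with equality only if
$S\subseteq X$. Thus $S=X_{A,B}$. So $\C$ consists of feasible sets and
contains all the minimal optimal solutions, and the last line selects
these.
\end{proof}

It remains to find small certificates. The two conditions
\eqref{eqn-lower} and~\eqref{eqn-upper} can be treated together by
looking at the change in $f$ when a set $Z$ is removed from $S$ or added
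to it.

\begin{defn}
A \emph{local system} is a triple $(U,g,\gamma)$, where $g$ is a
submodular function on $U$ with $g(\emptyset)=0$, the weights $\gamma$
take values in $\Gamma$, and $g(Z)\geq 0$ for every zero-sum set
$Z\subseteq U$. For a set $L\subseteq U$ of \emph{loops}, we consider
the hereditary family $\I_L=\{Z\subseteq U: Z\cap L=\emptyset\}$. The
\emph{gap} of $L$ is
\[
\Delta(L)=-\min\{g(Z):Z\in\I_L\}\geq 0,
\]
and $M(L)$ is the smallest set in $\I_L$ attaining this minimum.
\end{defn}

We write $L+v$ for $L\cup\{v\}$. New loops can only shrink the minimizer:
\begin{equation}\label{eqn-mono}
M(L')\subseteq M(L)\quad\text{for } L\subseteq L'.
\end{equation}
To see this, note that $M(L)\cup M(L')\in\I_L$, so its value is at least
$g(M(L))$. Submodularity then gives $g(M(L)\cap M(L'))\leq g(M(L'))$,
and~\eqref{eqn-mono} follows from the minimality of $M(L')$. Next, if
$v\notin M(L')$, then $M(L')$ is also the smallest minimizer over
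$\I_{L'+v}$. Together with~\eqref{eqn-mono}, this gives
\begin{equation}\label{eqn-out}
M(L')=M(L'+v)\subseteq M(L+v)\quad\text{for } L\subseteq L' \text{ and } v\notin M(L').
\end{equation}

We can now say which elements are to be contracted. For $u,v\in M(L)$,
write $u\preceq_L v$ if $u\notin M(L+v)$. In words, turning $v$ into a
loop expels $u$ from the minimizer. By~\eqref{eqn-out}, this holds if and
only if $M(L+v)\subseteq M(L+u)$, so $\preceq_L$ is a preorder on
$M(L)$. We call its equivalence classes the \emph{$L$-classes}. They are
the elements of the contracted system, and all of $U\setminus M(L)$ is
absorbed into its loop. A \emph{down-set} of $\preceq_L$ is a set
$D\subseteq M(L)$ such that $u\preceq_L v$ and $v\in D$ imply $u\in D$.
The smallest down-set containing $v$ is $M(L)\setminus M(L+v)$. The next
lemma says that a contraction is never undone when more loops are added.

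\begin{lem}\label{lem-classes}
If $L\subseteq L'$, then $M(L')$ is a union of $L$-classes, and so is
every $L'$-class.
\end{lem}

\begin{proof}
Let $u$ and $v$ be in the same $L$-class. If $v\notin M(L')$, then
$M(L')\subseteq M(L+v)$ by~\eqref{eqn-out}, and so $u\notin M(L')$. This
proves the first assertion. Suppose now that $u,v\in M(L')$. By the first
assertion, $M(L'+v)$ is a union of $L$-classes. It misses $v$, so it
misses $u$, which means that $u\preceq_{L'}v$. In the same way
$v\preceq_{L'}u$.
\end{proof}

\section{Congruency minimization problem}

The goal of this section is the following statement.

\begin{thm}\label{thm-loops}
Every local system on at most $n$ elements has a set $L$ of at most
$3m^2\sigma^2(1+\log_2 n)$ loops with $\Delta(L)=0$.
\end{thm}

Let us first see that it implies Theorem~\ref{thm-main}. Let $S$ be a
minimal optimal solution. If $Z\subseteq S$ is nonempty and zero-sum, then
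$S\setminus Z$ is feasible, and so $f(S\setminus Z)>f(S)$. Hence, for a
small enough $\varepsilon>0$, the function
$g(Z)=f(S\setminus Z)-f(S)-\varepsilon|Z|$ defines a local system on
$S$. A set $A$ of loops with gap zero in this system
satisfies~\eqref{eqn-lower}. Likewise, $g(Z)=f(S\cup Z)-f(S)$ defines a
local system on $V\setminus S$, and a set $B$ of loops with gap zero
satisfies~\eqref{eqn-upper}. By Lemma~\ref{lem-cert},
Algorithm~\ref{algo} is correct with
$d=\lfloor 3m^2\sigma^2(1+\log_2 n)\rfloor$. In particular, it returns
the empty family only if the instance is infeasible.

For the rest of the section we fix a local system $(U,g,\gamma)$. We use
the standard fact that any sequence of $m$ elements of $\Gamma$ has a
nonempty subsequence with sum zero, because two of its $m+1$ prefix sums
coincide.

The complement of a down-set may have a large $g$-value. Our first lemma
shows that its weight can nevertheless be reproduced by a set of small
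value. This set is an intersection of minimizers and need not be a
minimizer itself. The set systems of~\cite{NSZ} do not record such sets,
which is why the obstruction found by Gopi does not apply here.

\begin{lem}\label{lem-few}
Let $L\subseteq U$, let $D$ be a down-set of $\preceq_L$, and let
$\eta:U\to\Gamma$ be arbitrary weights. There are elements
$v_1,\ldots,v_k$, with $0\leq k\leq m-1$, and a set $Y\subseteq M(L)$
such that $\eta(Y)=\eta(M(L)\setminus D)$ and
\begin{equation}\label{eqn-few}
g(Y)+\Delta(L)\leq\sum_{i=1}^k\bigl(\Delta(L)-\Delta(L+v_i)\bigr)\leq(m-1)\Delta(L).
\end{equation}
\end{lem}

\begin{proof}
Let $D'$ be an inclusionwise minimal down-set with $\eta(D')=\eta(D)$.
It has at most $m-1$ maximal classes. Otherwise, some nonempty subfamily
of them would have total $\eta$-weight zero, and removing it would leave
a smaller down-set of the same weight. Choose elements $v_1,\ldots,v_k$,
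one from each maximal class of $D'$, and let
\[
Y=M(L)\setminus D'=M(L)\cap M(L+v_1)\cap\cdots\cap M(L+v_k).
\]
This set has the required weight. The function $h(Z)=g(Z)+\Delta(L)$ is
submodular and nonnegative on $\I_L$, so $h(Z\cap Z')\leq h(Z)+h(Z')$
for $Z,Z'\in\I_L$. Since $h(M(L))=0$ and
$h(M(L+v_i))=\Delta(L)-\Delta(L+v_i)$, we obtain~\eqref{eqn-few}.
\end{proof}

\begin{cor}\label{cor-decay}
If $\Delta(L)>0$, then $\Delta(L+v)\leq(1-1/m)\Delta(L)$ for some
$v\in U$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem-few} with $D=M(L)$ and $\eta=\gamma$. The set $Y$
is zero-sum, so $g(Y)\geq 0$. The sum in~\eqref{eqn-few} is then at
least $\Delta(L)$, and it has fewer than $m$ terms.
\end{proof}

Thus a few loops reduce the gap by any constant factor. This alone does
not bring the gap to zero, and so we measure progress by counting classes.
For a subgroup $H$ of $\Gamma$, let $N_H(L)$ be the number of
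$L$-classes whose weight is not in $H$. If $L\subseteq L'$, then by
Lemma~\ref{lem-classes} every $L'$-class of weight outside $H$ contains
an $L$-class of weight outside $H$. Hence $N_H(L')\leq N_H(L)$.

We add loops in rounds, and each round will halve one of these numbers.
A \emph{type} is a pair $(H,a)$, where $H$ is a subgroup and
$a\in\Gamma\setminus H$. There are at most $m\sigma$ types. Given
$L\subseteq L'$, we say that an $L'$-class $K$ \emph{has type} $(H,a)$
if exactly one of the $L$-classes inside $K$ has weight outside $H$, and
this weight is $a$. That $L$-class is the \emph{$H$-core} of $K$. A class
can have several types, or none. During a round, some classes are
\emph{selected}, each for one of its types, and a type is \emph{full}
once $m-1$ classes have been selected for it. One round is given as
Algorithm~\ref{algo2}. It serves only in the analysis and is never
executed.

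\begin{algorithm}[ht]
\caption{AddLoops $(U,g,\gamma,L)$}
\label{algo2}
\begin{algorithmic}[1]
\Require{A local system $(U,g,\gamma)$ and a set $L$ of loops.}
\Ensure{A set $L''\supseteq L$ of loops.}
\State{Choose $T\subseteq U$ with $|T|\leq m^2\sigma+m^2$ minimizing $\Delta(L\cup T)$, and let $L'=L\cup T$.}\label{line-T}
\State{Let $C=\emptyset$, and declare all the $L'$-classes available.}
\While{some available class has a type that is not full}
  \State{Among these classes, let $K$ be maximal with respect to $\preceq_{L'}$.}\label{line-max}
  \State{Select $K$ for one of its types $(H,a)$ that is not full.}
  \State{Add one element of the $H$-core of $K$ to $C$.}
  \State{Declare $K$ and all the classes below it unavailable.}
\EndWhile
\State{Return $L''=L'\cup C$.}
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem-round}
The set $L''$ returned by Algorithm~\ref{algo2} satisfies
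$|L''\setminus L|\leq 3m^2\sigma$. Moreover, either $\Delta(L'')=0$, or
there is a subgroup $H$ with $N_H(L)\geq 1$ and
$N_H(L'')\leq N_H(L)/2$.
\end{lem}

\begin{proof}
At most $m-1$ classes are selected for each type, so
$|C|\leq m^2\sigma$, and the bound on $|L''\setminus L|$ follows. Let
$\theta=\Delta(L')$. If $\theta=0$ then $\Delta(L'')=0$, so assume that
$\theta>0$.

We start with two observations. First, the selected classes are pairwise
incomparable. Indeed, suppose that $K'$ is selected after $K$. Then $K'$
is not below $K$, because it is still available. It is not above $K$
either, because it was one of the classes considered in
line~\ref{line-max} when $K$ was chosen.

Second, we have
\begin{equation}\label{eqn-budget}
\Delta(L\cup C)\geq m\theta.
\end{equation}
Indeed, by Corollary~\ref{cor-decay}, adding at most $m^2$ further loops
to $L\cup C$ leaves a gap of at most
$(1-1/m)^{m^2}\Delta(L\cup C)\leq\Delta(L\cup C)/m$. Together with $C$,
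these loops form one of the sets $T$ considered in line~\ref{line-T}, so
the remaining gap is at least $\theta$.

We now define $H$, in terms of the types that are full at the end of the
round. Let $H_0=\{0\}$. As long as there is a full type of the form
$(H_{i-1},a_i)$, let $H_i$ be the subgroup generated by $H_{i-1}$ and
$a_i$. These subgroups increase strictly, so the process stops at some
$H=H_q$ with $q\geq 0$. No type of the form $(H,a)$ is full.

Let us check that $N_H$ is halved. A class that is available at the end
has only full types, so it has no type of the form $(H,a)$. If its weight
is outside $H$, it must therefore contain at least two $L$-classes of
weight outside $H$. By~\eqref{eqn-mono}, $M(L'')\subseteq M(L'+v)$ for
every $v\in C$, so $M(L'')$ is disjoint from all the unavailable classes.
By Lemma~\ref{lem-classes}, every $L''$-class of weight outside $H$ then
contains an available class of weight outside $H$. It follows that
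$N_H(L'')\leq N_H(L)/2$.

It remains to show that $N_H(L)\geq 1$. Suppose instead that every
$L$-class has its weight in $H$. We will construct a zero-sum set of
negative value. Let $Z=M(L\cup C)$. By~\eqref{eqn-budget} we have
$g(Z)\leq-m\theta$, and our plan is to spend part of this amount on
correcting the weight of $Z$.

Define weights $\eta$ by $\eta(X)=\gamma(X\setminus Z)$, and let $K$ be a
class selected for the type $(H_{i-1},a_i)$. The set $Z$ is a union of
$L$-classes and avoids $C$, so it is disjoint from the $H_{i-1}$-core of
$K$. Thus $K\setminus Z$ consists of this core and of $L$-classes with
weights in $H_{i-1}$, which gives
\begin{equation}\label{eqn-core}
\eta(K)\in a_i+H_{i-1}.
\end{equation}

Let $D$ be the union of the unavailable classes. It is a down-set of
$\preceq_{L'}$, and by the first observation the selected classes are
maximal in it. So, for every family $\J$ of selected classes, removing
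the members of $\J$ from $D$ leaves a down-set $D_\J$. Let
\[
w(\J)=\gamma(Z)+\eta\bigl(M(L')\setminus D_\J\bigr)=w(\emptyset)+\sum_{K\in\J}\eta(K).
\]
The element $w(\emptyset)$ is the weight of $Z\cup(M(L')\setminus D)$.
This set is a union of $L$-classes, so $w(\emptyset)\in H_q$ by our
assumption.

We build $\J$ in steps $i=q,q-1,\ldots,1$, starting from $\J=\emptyset$,
so that $w(\J)\in H_i$ holds before step $i$. The quotient $H_i/H_{i-1}$
is cyclic of order at most $m$, and it is generated by $a_i$. Hence
$w(\J)+ka_i\in H_{i-1}$ for some $0\leq k\leq m-1$. The type
$(H_{i-1},a_i)$ is full, so we can add to $\J$ exactly $k$ of the classes
selected for it. By~\eqref{eqn-core}, we then have $w(\J)\in H_{i-1}$.
After the last step, $w(\J)=0$.

Finally, apply Lemma~\ref{lem-few} to $L'$, the down-set $D_\J$ and the
weights $\eta$. We get a set $Y\subseteq M(L')$ with
$g(Y)\leq(m-2)\theta$ and
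\[
\gamma(Z\cup Y)=\gamma(Z)+\eta(Y)=w(\J)=0.
\]
Since $Z\cap Y\in\I_{L'}$, we have $g(Z\cap Y)\geq-\theta$. Therefore
\[
g(Z\cup Y)\leq g(Z)+g(Y)-g(Z\cap Y)\leq-m\theta+(m-2)\theta+\theta<0,
\]
which is impossible for a zero-sum set in a local system.
\end{proof}

Now start from $L=\emptyset$ and repeat Algorithm~\ref{algo2} until the
gap is zero. Each $N_H$ is an integer that starts at $n$ or less and never
increases. It can therefore be halved from a positive value at most
$1+\log_2 n$ times. Also, $N_\Gamma$ is always zero. By
Lemma~\ref{lem-round}, the number of rounds is at most
$(\sigma-1)(1+\log_2 n)+1\leq\sigma(1+\log_2 n)$, and each of them adds
at most $3m^2\sigma$ loops. This proves Theorem~\ref{thm-loops}, and with
it Theorem~\ref{thm-main}.

\section{Extensions}

The depth of the enumeration can be reduced under additional assumptions.
Suppose first that $f$ is symmetric, and that the feasible sets are the
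nontrivial zero-sum sets. Applying~\eqref{eqn-sub} to $P$ and
$V\setminus Q$ gives
\begin{equation}\label{eqn-posi}
f(P\setminus Q)+f(Q\setminus P)\leq f(P)+f(Q).
\end{equation}
Goemans and Soto~\cite{GS} use this inequality to replace two
intersecting sets by their differences, which remain in any hereditary
family. Differences do not in general preserve a congruence, but they are
zero-sum when $P$, $Q$ and $P\cap Q$ have the same weight. We find such a
pair with the following form of Ramsey's theorem~\cite{GG}: if the edges
of a complete graph on $3\cdot m!$ vertices are colored with $m$ colors,
then there is a monochromatic triangle. The use of one witness for each
element of a minimal certificate follows Chandrasekaran and
Chekuri~\cite{CC}.

\begin{lem}\label{lem-sym}
Let $f$ be symmetric and submodular, and let $S$ be a minimal optimal
solution among the nontrivial zero-sum sets. Then $S$ has a certificate
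$(A,B)$ with $|A|,|B|\leq 3\cdot m!$.
\end{lem}

\begin{proof}
Let $\lambda=f(S)$, and let $W$ be either $S$ or $V\setminus S$, so that
$f(W)=\lambda$. Call a proper subset $X$ of $W$ \emph{cheap} if
$f(X)\leq\lambda$ in the case $W=S$, and if $f(X)<\lambda$ in the case
$W=V\setminus S$. By the choice of $S$, no nonempty zero-sum set is
cheap.

Let $L=\{u_1,\ldots,u_k\}$ be an inclusionwise minimal subset of $W$ that
is contained in no cheap set. It exists because $W$ itself is contained
in none. For $W=S$, the set $A=L$ satisfies~\eqref{eqn-lower}. For
$W=V\setminus S$, the set $B=L$ satisfies~\eqref{eqn-upper}, by symmetry.
So it suffices to bound $k$. Suppose that $k>3\cdot m!$.

By the minimality of $L$, for each $i$ there is a cheap set $X_i$ with
$X_i\cap L=L\setminus\{u_i\}$. For $0\leq i<j\leq k$, let
$X_{i,j}=X_{i+1}\cap\cdots\cap X_j$. If $j<k$, then
$X_{i,j}\cup X_{j+1}$ contains $L$, so its value is at least $\lambda$.
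By submodularity,
\[
f(X_{i,j+1})\leq f(X_{i,j})+f(X_{j+1})-\lambda\leq f(X_{i,j}).
\]
By induction on $j$, all the sets $X_{i,j}$ are cheap.

Color each pair $i<j$ with $\gamma(X_{i,j})$, and take a monochromatic
triangle $i<j<\ell$. The sets $P=X_{i,j}$, $Q=X_{j,\ell}$ and
$P\cap Q=X_{i,\ell}$ have the same weight, so $P\setminus Q$ and
$Q\setminus P$ are zero-sum. They are nonempty, since they contain
$u_\ell$ and $u_j$ respectively. By~\eqref{eqn-posi}, one of them has
value at most $\max\{f(P),f(Q)\}$ and is therefore cheap. This is a
contradiction.
\end{proof}

Theorem~\ref{thm-sym} follows from Lemmas~\ref{lem-cert}
and~\ref{lem-sym}. By taking complements, we can also find an optimal
nontrivial set of weight $\gamma(V)$ in polynomial time.

A second case is that of functions with small integer values, where
Corollary~\ref{cor-decay} gives a better dependence on the group.

\begin{prop}
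Suppose that $f$ is integer-valued, and that the optimum of the congruency
minimization problem exceeds the unconstrained minimum of $f$ by at most
$R\geq 1$. Then Algorithm~\ref{algo} with $d=\lfloor m\ln R\rfloor+m$
returns all the minimal optimal solutions.
\end{prop}

\begin{proof}
Let $S$ be a minimal optimal solution. Consider the local systems given
by $f(S\setminus Z)-f(S)$ on $S$ and by $f(S\cup Z)-f(S)$ on
$V\setminus S$. In each of them the initial gap is at most $R$. By
Corollary~\ref{cor-decay}, some set $L$ of at most
$\lfloor m\ln R\rfloor+1$ loops has gap less than one, and hence zero. In
the second system this gives~\eqref{eqn-upper}.

In the first system we also have to exclude the nonempty sets of value
zero in $\I_L$. The sets of value zero in $\I_L$ are closed under union
and intersection, so the minimal nonempty ones are pairwise disjoint. If
there were $m$ of them, some nonempty union $Z$ of them would be zero-sum,
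and $S\setminus Z$ would be a smaller optimal solution. So there are at
most $m-1$. Adding one element of each to $L$ gives~\eqref{eqn-lower},
and Lemma~\ref{lem-cert} applies.
\end{proof}

In particular, if the values of $f$ are integers bounded by a polynomial
in $n$, as for cuts in unweighted graphs, the running time is
$n^{O(m\log n)}$. This is quasi-polynomial even when $m$ is
polylogarithmic in $n$.

Finally, Theorem~\ref{thm-main} covers some more general constraints. If
a set of allowed weights is given in place of the single element $r$, we
solve the problem for each of them. We may also impose conditions of the
forms $u\in S$, $u\notin S$, and $u\in S\Rightarrow v\in S$, which
together describe an arbitrary lattice of sets. The number of violated
conditions is a submodular function of $S$, so it suffices to add a large
multiple of it to $f$. For example, for every fixed modulus, a minimum
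$s$-$t$ cut with a prescribed residue can be found exactly in time
$n^{O(\log n)}$ in a directed graph or hypergraph with arbitrary
nonnegative capacities. We do not know whether the factor $\log n$ in
Theorem~\ref{thm-loops} is necessary. Removing it would give a polynomial
algorithm for every fixed group.

\end{document}
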